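\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Milnor's isomorphism conjecture and Banach--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ser}[2]{#1(\!(#2)\!)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ddd}[equation]{Definition}
\newtheorem{kor}[equation]{Corollary}
\theoremstyle{remark}
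\newtheorem{rem}[equation]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We show that Milnor's isomorphism conjecture does not extend to Banach--Lie groups. We construct a Lie group modelled on a separable Hilbert space whose exponential map is a diffeomorphism, but whose underlying discrete group has uncountable homology modulo every prime in every positive even degree. The conjecture also fails for every simply connected Banach--Lie group which maps onto all free nilpotent Lie groups on two generators. The reason is a finite-dimensional phenomenon: in these nilpotent groups an explicit cycle of fixed length has fillings, but none of bounded length.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group, and let $G^{\delta}$ be the same group with the discrete topology. The space $BG^{\delta}$ classifies flat $G$-bundles. Its real cohomology contains the secondary characteristic classes and is in general very different from that of $BG$. Milnor's isomorphism conjecture \cite{milnor} predicts that finite coefficients do not see this difference, i.e.\ that
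\begin{equation}\label{eq:milnor}
H_{*}(BG^{\delta};\F_{p})\to H_{*}(BG;\F_{p})
\end{equation}
is an isomorphism for every prime $p$. Milnor proved this for solvable groups, and Suslin \cite{suslin} proved it for the real and complex general linear groups in the stable range. For $\GL_{n}(\C)$ this range was enlarged in \cite{gkrw}.

The conjecture was formulated for groups of finite dimension, but the map \eqref{eq:milnor} is defined for every topological group, and it is an isomorphism in a number of infinite-dimensional cases. These include the homeomorphism groups of closed manifolds \cite{thurston,mcduff} and the general linear and unitary groups of an infinite-dimensional Hilbert space \cite{hm}. The corresponding comparison of algebraic and topological $K$-theory holds for commutative $C^{*}$-algebras \cite{fischer,prasolov} and for stable $C^{*}$-algebras \cite{sw}. This has led to the question whether the conjecture persists for infinite-dimensional Lie groups; see \cite{nariman} for groups of diffeomorphisms. The class which is closest to the original one consists of the Banach--Lie groups, since they have exponential charts and a convergent Baker--Campbell--Hausdorff series. We are not aware of an earlier connected counterexample in this class.

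In this paper we answer the question for Banach--Lie groups in the negative. In Theorem \ref{thm:main} we construct an analytic Lie group $G$, modelled on a separable Hilbert space, for which $\exp\colon\fg\to G$ is a diffeomorphism and
\[
\dim_{\F_{p}}H_{2n}(BG^{\delta};\F_{p})=2^{\aleph_{0}}\ ,\quad n\ge 1\ ,
\]
for all primes $p$. The group $G$ is contractible and has unique roots of all orders. Nevertheless it admits non-split central extensions by $\Z/p$. More generally, \eqref{eq:milnor} is not injective in degree two for any simply connected Banach--Lie group which maps onto all free nilpotent Lie groups on two generators (Theorem \ref{thm:general}).

The classes in the kernel are explicit. Two elements $a,b$ of a group, together with $p$-th roots of $a$, $b$ and $ab$, determine a $2$-cycle modulo $p$ with $3p-2$ simplices. In a simply connected nilpotent Lie group this cycle bounds. We show that the length of a shortest filling in the free nilpotent Lie group of class $c$ tends to infinity with $c$ (Theorem \ref{thm:filling}). The relation between the isomorphism conjecture and such isoperimetric questions was studied by Beke \cite{beke} for a fixed algebraic group and varying fields. Here it is the dimension which varies.

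The closest earlier work is that of Bousfield \cite{bousfield} and of Ivanov and Mikhailov \cite{im1,im2} on the homology of completed free groups. The last two papers show that the second homology is uncountable for a free pro-$p$ group with coefficients in $\F_{p}$, and for the rational completion of a free group with coefficients in $\Q$. They detect classes on metabelian quotients. In our situation solvable quotient Lie groups are of no use, because they satisfy Milnor's conjecture. We therefore construct cocycles on each finitely generated subgroup separately.

Our results have two limitations. They do not decide the conjecture for any group of finite dimension. We also obtain no counterexample among the general linear groups of Banach algebras, and so we do not settle the comparison of algebraic and topological $K$-theory with finite coefficients for noncommutative Banach algebras.

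In Section \ref{sec:ordered} we introduce the cycle and give a criterion for its non-triviality in an ordered group. In Section \ref{sec:nilpotent} we verify the criterion and deduce the statement about fillings. Section \ref{sec:banach} contains the applications to Banach--Lie groups.

\section{Integral cocycles on ordered groups}\label{sec:ordered}

In this section we consider $1$-cocycles with values in two modules of formal series on an ordered group. Their cup product is a $2$-cocycle with trivial coefficients. The main observation is that rational $1$-cocycles can be rounded to integral ones (Lemma \ref{lem:round}). In this way a hypothesis in characteristic zero yields a non-trivial homology class modulo $p$ (Proposition \ref{prop:detect}).

Throughout the paper $p$ is a prime. The homology of a discrete group $\Gamma$ is computed by the bar complex, in which
\[
\partial[g|h]=[h]-[gh]+[g]\ .
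\]
For a left $\Gamma$-module $E$ we write $Z^{1}(\Gamma;E)$ for the group of maps $\xi\colon\Gamma\to E$ satisfying $\xi(gh)=\xi(g)+g\xi(h)$.

\subsection{Series}

By an ordered group we mean a group $\Gamma$ with a total order which is invariant under left and right multiplication. We use the following two facts due to Malcev and Neumann, see \cite{neumann} or \cite[Ch.~13, \S 2]{passman}.
\begin{enumerate}
\item[(N1)] If $S,T\subseteq\Gamma$ are well-ordered, then so is $ST$, and the multiplication $S\times T\to ST$ has finite fibres.
\item[(N2)] If $S\subseteq\{g\in\Gamma\,|\,g>1\}$ is well-ordered, then the multiplication $\coprod_{n\ge0}S^{\times n}\to\Gamma$ has well-ordered image and finite fibres.
\end{enumerate}

Let $k$ be $\Z$ or $\Q$. We let $\ser{k}{\Gamma}_{+}$ denote the set of functions $u\colon\Gamma\to k$ with well-ordered support, written as series $\sum_{g}u(g)g$. By (N1) it is a ring containing $k[\Gamma]$, and by (N2) the ring $\ser{\Q}{\Gamma}_{+}$ is a skew field. The opposite order defines a second ring $\ser{k}{\Gamma}_{-}$. We consider both rings as $\Gamma$-modules under left multiplication, so that $(gu)(h)=u(g^{-1}h)$.

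A subset of $\Gamma$ which is well-ordered for both orders is finite. We therefore have a $\Gamma$-invariant pairing
\begin{equation}\label{eq:pairing}
\ser{\Z}{\Gamma}_{+}\times\ser{\Z}{\Gamma}_{-}\to\Z\ ,\quad\langle u,v\rangle:=\sum_{g\in\Gamma}u(g)v(g)\ .
\end{equation}

\begin{ddd}\label{def:indep}
Two elements $a,b$ of an ordered group $\Gamma$ are called independent if for both signs the evaluation
\[
Z^{1}(\Gamma;\ser{\Q}{\Gamma}_{\pm})\to\ser{\Q}{\Gamma}_{\pm}\times\ser{\Q}{\Gamma}_{\pm}\ ,\quad\xi\mapsto(\xi(a),\xi(b))\ ,
\]
is surjective.
\end{ddd}

\subsection{Rounding}

The proof of the next lemma uses a device from the theory of ends, where cocycles with values in a group ring are interpreted as almost invariant functions, see e.g.\ \cite[Ch.~IV]{dd}.

\begin{lem}\label{lem:round}
For every $\xi\in Z^{1}(\Gamma;\ser{\Q}{\Gamma}_{\pm})$ there exists $\xi'\in Z^{1}(\Gamma;\ser{\Z}{\Gamma}_{\pm})$ such that $\xi'(g)=\xi(g)$ whenever the series $\xi(g)$ has integral coefficients.
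\end{lem}
\begin{proof}
We define $f\colon\Gamma\to\Q$ by $f(h):=\xi(h^{-1})(1)$. In the module of all functions on $\Gamma$ we have $\xi(g)=gf-f$, since
\[
(gf-f)(h)=\bigl(\xi(h^{-1}g)-\xi(h^{-1})\bigr)(1)=\bigl(h^{-1}\xi(g)\bigr)(1)=\xi(g)(h)\ .
\]
Let $\lfloor f\rfloor\colon\Gamma\to\Z$ be the integral part of $f$, and set
\[
\xi'(g):=g\lfloor f\rfloor-\lfloor f\rfloor\ .
\]
This is a cocycle with values in the functions $\Gamma\to\Z$. If two numbers differ by an integer, then their integral parts differ by the same integer. Hence $\xi'(g)(h)=\xi(g)(h)$ whenever $\xi(g)(h)\in\Z$. In particular $\supp\xi'(g)\subseteq\supp\xi(g)$, and so $\xi'(g)\in\ser{\Z}{\Gamma}_{\pm}$.
\end{proof}

\subsection{The cycle of three roots}

For an element $g$ of an arbitrary group we set
\[
r(g):=\sum_{i=1}^{p-1}[g^{i}|g]\ ,\quad\text{so that}\quad\partial r(g)=p[g]-[g^{p}]\ .
\]

\begin{ddd}
For elements $\alpha,\beta,\gamma$ satisfying $\alpha^{p}\beta^{p}=\gamma^{p}$ we define the $2$-chain
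\[
z(\alpha,\beta,\gamma):=[\alpha^{p}|\beta^{p}]+r(\alpha)+r(\beta)-r(\gamma)\ .
\]
\end{ddd}

Its boundary is $p([\alpha]+[\beta]-[\gamma])$, hence it is a cycle modulo $p$. The construction is natural for homomorphisms of groups.

\begin{prop}\label{prop:detect}
Let $\Gamma$ be an ordered group, and let $\alpha,\beta,\gamma\in\Gamma$ satisfy $\alpha^{p}\beta^{p}=\gamma^{p}$. If $a:=\alpha^{p}$ and $b:=\beta^{p}$ are independent, then the class of $z(\alpha,\beta,\gamma)$ in $H_{2}(\Gamma;\F_{p})$ is not zero.
\end{prop}
\begin{proof}
By Definition \ref{def:indep} and Lemma \ref{lem:round} there are cocycles $\xi\in Z^{1}(\Gamma;\ser{\Z}{\Gamma}_{+})$ and $\eta\in Z^{1}(\Gamma;\ser{\Z}{\Gamma}_{-})$ with
\[
\xi(a)=0\ ,\quad\xi(b)=b-a^{-1}\ ,\quad\eta(a)=1\ ,\quad\eta(b)=0\ .
\]
The cocycle identity gives $\xi(\gamma^{p})=\gamma^{p}-1$ and $\eta(\gamma^{p})=1$.

For every $g\in\Gamma$ we have
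\[
\xi(g^{p})=(1+g+\dots+g^{p-1})\,\xi(g)\ ,
\]
and similarly for $\eta$. The first factor on the right is non-zero, and hence invertible in $\ser{\Q}{\Gamma}_{\pm}$. So the value of a cocycle at $g$ is determined by its value at $g^{p}$. It follows that
\begin{equation}\label{eq:roots}
\xi(\alpha)=0\ ,\quad\eta(\beta)=0\ ,\quad\xi(\gamma)=\gamma-1\ .
\end{equation}

The cup product of $\xi$ and $\eta$ with respect to \eqref{eq:pairing} is the integral $2$-cocycle
\[
\omega[g|h]:=\langle\xi(g),g\eta(h)\rangle\ .
\]
By \eqref{eq:roots} it vanishes on $[a|b]$, $r(\alpha)$ and $r(\beta)$. Since $\xi(\gamma^{i})=\gamma^{i}-1$ and the pairing is invariant, we get
\begin{align*}
\omega(r(\gamma))&=\sum_{i=0}^{p-1}\langle\gamma^{i}-1,\gamma^{i}\eta(\gamma)\rangle\\
&=p\,\langle1,\eta(\gamma)\rangle-\langle1,\eta(\gamma^{p})\rangle\\
&=p\,\langle1,\eta(\gamma)\rangle-1\ .
\end{align*}
The number $\langle1,\eta(\gamma)\rangle$ is an integer. Therefore $\omega(z(\alpha,\beta,\gamma))\equiv1$ modulo $p$.
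\end{proof}

\section{Fillings in free nilpotent groups}\label{sec:nilpotent}

The goal of this section is Theorem \ref{thm:filling} on the length of fillings. A sequence of fillings of bounded length would give a filling in a finitely generated group of formal power series. We exclude this by showing that such a group satisfies the hypothesis of Proposition \ref{prop:detect}.

\subsection{The groups}

Let $K$ be a field of characteristic zero, and let $A:=K\langle\!\langle x,y\rangle\!\rangle$ be the algebra of formal power series in two non-commuting variables. We write $\ff_{n}(K)\subset A$ for the space of homogeneous Lie polynomials of degree $n$. By the Baker--Campbell--Hausdorff formula
\[
N(K):=\exp\Bigl(\prod_{n\ge1}\ff_{n}(K)\Bigr)
\]
is a subgroup of $A^{\times}$. It is the inverse limit of its quotients
\[
N_{c}(K):=N(K)\big/\exp\Bigl(\prod_{n>c}\ff_{n}(K)\Bigr)\ ,\quad c\ge1\ .
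\]
The logarithm identifies $N_{c}(K)$ with the free nilpotent Lie algebra $\fn_{c}(K)=\bigoplus_{n\le c}\ff_{n}(K)$, and the group law is given by polynomials with rational coefficients. In all these groups every element has a unique $p$-th root. We set
\begin{equation}\label{eq:standard}
a:=e^{x}\ ,\quad b:=e^{y}\ ,\quad z:=z\bigl(a^{1/p},b^{1/p},(ab)^{1/p}\bigr)\ .
\end{equation}

We choose an order on each of the torsion-free abelian groups $\ff_{n}(K)$. We declare $e^{u}\in N(K)$ to be positive if the lowest non-zero homogeneous component of $u$ is positive. This component is invariant under conjugation, and a product of positive elements is positive. Hence $N(K)$ is an ordered group. The same rule orders $N_{c}(K)$, and the projection $\pi_{c}\colon N(K)\to N_{c}(K)$ is monotone. Note that the opposite orders arise from the same construction.

For the next two subsections we fix a finitely generated subgroup $\Gamma\subset N(K)$ containing $a$ and $b$, and we write $\Gamma_{c}:=\pi_{c}(\Gamma)$.

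\subsection{Specialization}

We first compare ranks of matrices over $\ser{\Q}{\Gamma}_{+}$ and over $\ser{\Q}{\Gamma_{c}}_{+}$. Specializations of this kind are due to Eizenbud and Lichtman \cite{el}. We include the short argument in the case which we need.

\begin{lem}\label{lem:special}
Let $M$ be a finite matrix over $\Q[\Gamma]$. For all sufficiently large $c$ the rank of $\pi_{c}(M)$ over $\ser{\Q}{\Gamma_{c}}_{+}$ is equal to the rank of $M$ over $\ser{\Q}{\Gamma}_{+}$.
\end{lem}
\begin{proof}
Let $D_{c}\subseteq\ser{\Q}{\Gamma}_{+}$ consist of the series whose support meets every fibre of $\pi_{c}$ in a finite set. We have $\Q[\Gamma]\subseteq D_{c}\subseteq D_{c+1}$. Since $\pi_{c}$ is monotone, it maps well-ordered sets to well-ordered sets. It follows from (N1), applied in $\Gamma_{c}$, that $D_{c}$ is a subring and that summation along the fibres is a ring homomorphism
\[
\pi_{c}\colon D_{c}\to\ser{\Q}{\Gamma_{c}}_{+}\ .
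\]

We claim that $D:=\bigcup_{c}D_{c}$ is a skew field. Let $u\in D_{c}$ be non-zero. After multiplication by a monomial we can assume that $u=1-v$, where all elements of $\supp v$ are greater than $1$. Only finitely many of them lie in the kernel of $\pi_{c}$. These kernels decrease with $c$ and have trivial intersection. After increasing $c$ we can therefore assume that all elements of $\pi_{c}(\supp v)$ are greater than $1$. Then (N2), applied in $\Gamma_{c}$, shows that $u^{-1}=\sum_{n\ge0}v^{n}$ belongs to $D_{c}$. This proves the claim.

We now choose invertible matrices $P,Q$ over $D$ such that $PMQ$ consists of an identity block of size $\rk M$ and zeros. For large $c$ the entries of $P$, $Q$ and their inverses belong to $D_{c}$. The assertion follows by applying $\pi_{c}$.
\end{proof}

\subsection{Independence of the generators}

\begin{prop}\label{prop:indep}
The elements $a$ and $b$ are independent in $\Gamma$.
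\end{prop}
\begin{proof}
Since we can reverse all orders, it suffices to consider the module $E:=\ser{\Q}{\Gamma}_{+}$. We choose generators $g_{1}=a$, $g_{2}=b$, $g_{3},\dots,g_{m}$ of $\Gamma$. Every relation $\rho$ between them has a row of Fox derivatives $(\partial\rho/\partial g_{j})_{j}\in\Q[\Gamma]^{m}$. For any left $\Q[\Gamma]$-module, a column of $m$ elements is the list of values of a cocycle at the generators if and only if it is annihilated by all these rows.

As $E$ is a skew field, finitely many rows suffice to cut out $Z^{1}(\Gamma;E)\subseteq E^{m}$. They form a matrix
\[
M=(M'\,|\,M'')\ ,
\]
where $M'$ consists of the first two columns. If
\begin{equation}\label{eq:ranks}
\rk M=\rk M''
\end{equation}
over $E$, then the columns of $M'$ are right linear combinations of those of $M''$. In this case the values of a cocycle at $a$ and $b$ can be prescribed arbitrarily. By Lemma \ref{lem:special} it is enough to prove the analogue of \eqref{eq:ranks} for $\pi_{c}(M)$ and $\pi_{c}(M'')$ for every $c$.

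The augmentation ideal of $A$ is a free left $A$-module with basis $x,y$, and hence also with basis $a-1,b-1$. The formula
\[
g-1=d_{1}(g)(a-1)+d_{2}(g)(b-1)
\]
therefore defines two cocycles $d_{1},d_{2}\in Z^{1}(\Gamma;A)$. They satisfy $d_{i}(g_{j})=\delta_{ij}$ for $j\le2$. Their values at the remaining generators form a matrix $B$ over $A$ such that
\begin{equation}\label{eq:fox}
M'+M''B=0\quad\text{over $A$}\ .
\end{equation}

Let $\cP$ be the space of polynomial functions on $N_{c}(K)$. We give the linear coordinates on $\ff_{n}(K)$ the weight $n$. The left invariant vector fields associated to $x$ and $y$ lower the weight by one, so their action extends to a homomorphism $A\to\End_{K}(\cP)$. By Taylor's formula an element $g\in N(K)$ acts as the right translation by $\pi_{c}(g)$. Hence the action of $\Q[\Gamma]$ factors over $\Q[\Gamma_{c}]$. The latter ring acts faithfully, because a polynomial can have arbitrary values on a given finite set.

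Let $\lambda$ be a row over $\Q[\Gamma_{c}]$. If we map \eqref{eq:fox} to $\End_{K}(\cP)$ and multiply by $\lambda$, then faithfulness gives the implication
\begin{equation}\label{eq:implication}
\lambda\,\pi_{c}(M'')=0\quad\Longrightarrow\quad\lambda\,\pi_{c}(M')=0\ .
\end{equation}
The group $\Gamma_{c}$ is finitely generated and nilpotent, so $\Q[\Gamma_{c}]$ is left and right Noetherian by a theorem of Hall \cite[Ch.~10, \S 2]{passman}. As a subring of a skew field it is a domain. It is therefore an Ore domain, and its skew field of fractions embeds into $\ser{\Q}{\Gamma_{c}}_{+}$. By clearing denominators on the left we extend \eqref{eq:implication} to rows over the skew field of fractions. Thus $\pi_{c}(M)$ and $\pi_{c}(M'')$ have the same left null space, and consequently the same rank.
\end{proof}

\subsection{The length of fillings}

We now consider the free nilpotent Lie groups $N_{c}(\R)$. They are iterated central extensions of $\Q$-vector spaces. As discrete groups they therefore have the $\F_{p}$-homology of a point. In particular the image $z_{c}:=\pi_{c}(z)$ of the cycle \eqref{eq:standard} is a boundary.

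\begin{ddd}
We let $\ell_{p}(c)$ be the smallest number of simplices in a $3$-chain of the discrete group $N_{c}(\R)$ with coefficients in $\F_{p}$ whose boundary is $z_{c}$.
\end{ddd}

\begin{theorem}\label{thm:filling}
For every prime $p$ we have $\lim_{c\to\infty}\ell_{p}(c)=\infty$.
\end{theorem}
\begin{proof}
The projection $N_{c+1}(\R)\to N_{c}(\R)$ maps $z_{c+1}$ to $z_{c}$, so the function $\ell_{p}$ is non-decreasing. Assume that it is bounded by $L$. For every $c$ we choose a filling $w_{c}$ of $z_{c}$ and write it as a linear combination of exactly $L$ simplices, allowing zero coefficients.

Let $\cU$ be a non-principal ultrafilter on $\nat$, and let $\Pi:=\prod_{\cU}N_{c}(\R)$ be the ultraproduct. There are only finitely many possibilities for the coefficients of $w_{c}$, and for the pattern of coincidences among the faces of its simplices and the simplices of $z_{c}$. Hence these data are constant on a set belonging to $\cU$. It follows that the chains $w_{c}$ define a filling in $\Pi$ of the cycle defined by the $z_{c}$.

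Let $K$ be the ultrapower of $\R$ with respect to $\cU$. For every $n$ the ultrapower of $N_{n}(\R)$ is $N_{n}(K)$, and so the projections induce a homomorphism $\Pi\to N_{n}(K)$. These homomorphisms assemble to a homomorphism $\Pi\to N(K)$. It maps our filling to a filling of $z$ in $N(K)$.

The latter involves finitely many group elements. Hence $z$ is a boundary modulo $p$ in a finitely generated subgroup $\Gamma\subset N(K)$ which contains the roots of $a$, $b$ and $ab$. This contradicts Propositions \ref{prop:indep} and \ref{prop:detect}.
\end{proof}

\section{Banach--Lie groups made discrete}\label{sec:banach}

In this section we deduce the failure of the isomorphism conjecture from Theorem \ref{thm:filling}. We first give a general criterion and then construct contractible groups to which it applies. All Lie groups are real, and a simply connected group is understood to be connected.

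\subsection{Groups with free nilpotent quotients}

\begin{theorem}\label{thm:general}
Let $G$ be a simply connected Banach--Lie group with Lie algebra $\fg$. Assume that for every $c$ there is a continuous surjective homomorphism of Lie algebras $q_{c}\colon\fg\to\fn_{c}(\R)$. Then for every prime $p$ we have
\[
H_{2}(BG^{\delta};\F_{p})\neq0\ ,\quad H_{2}(BG;\F_{p})=0\ .
\]
\end{theorem}
\begin{proof}
The second assertion holds because $BG$ is $2$-connected.

For $X,Y\in\fg$ we consider the determinant of the images of $q_{c}(X)$ and $q_{c}(Y)$ in the abelianization $\R^{2}$ of $\fn_{c}(\R)$. This is a non-zero continuous bilinear form. It is therefore non-zero on an open dense subset of $\fg\times\fg$. By Baire's theorem there are arbitrarily small $X,Y$ at which it is non-zero for all $c$. We choose them so small that $\exp(X)\exp(Y)=\exp(Z)$ for some $Z\in\fg$, and we consider the cycle
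\[
z_{X,Y}:=z\bigl(\exp(X/p),\exp(Y/p),\exp(Z/p)\bigr)\ .
\]

The elements $q_{c}(X)$ and $q_{c}(Y)$ generate the free nilpotent Lie algebra $\fn_{c}(\R)$. After composing $q_{c}$ with an automorphism we can thus assume that $q_{c}(X)=x$ and $q_{c}(Y)=y$. Since $G$ is simply connected, $q_{c}$ integrates to a homomorphism $G\to N_{c}(\R)$ \cite[Ch.~III, \S 6]{bourbaki}. By the uniqueness of roots in $N_{c}(\R)$ this homomorphism maps $z_{X,Y}$ to $z_{c}$.

A filling of $z_{X,Y}$ with $L$ simplices would therefore give $\ell_{p}(c)\le L$ for all $c$. By Theorem \ref{thm:filling} there is no such filling.
\end{proof}

\begin{kor}\label{cor:extension}
A group $G$ as in Theorem \ref{thm:general} has, for every prime $p$, an abstract central extension
\[
1\to\Z/p\to\widetilde G\to G\to1
\]
such that no group topology on $\widetilde G$ makes the projection a covering map.
\end{kor}
\begin{proof}
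The group $H^{2}(BG^{\delta};\F_{p})$ is dual to $H_{2}(BG^{\delta};\F_{p})$, so there is a non-split central extension. If its projection were a covering map, then the identity component of $\widetilde G$ would map isomorphically to $G$ and provide a splitting.
\end{proof}

\begin{rem}
The proof of Theorem \ref{thm:general} shows that all group elements occurring in the non-trivial cycle can be chosen in a given neighbourhood of the identity. Suslin's proof of the stable conjecture \cite{suslin} rests on the fact that such small cycles are stably trivial with finite coefficients. It is this local statement whose analogue fails for our groups.
\end{rem}

\subsection{Contractible Hilbert--Lie groups}

We now construct examples by completing the free Lie algebra with respect to rapidly decreasing weights. That the Baker--Campbell--Hausdorff series converges globally on quasinilpotent Banach--Lie algebras is a theorem of Wojty\'nski \cite{wojtynski}. In our case it follows from a direct estimate.

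For a homogeneous polynomial $u\in\R\langle x,y\rangle$ we let $|u|$ be the Euclidean norm of its coefficients. Note that $|uv|=|u|\,|v|$ for homogeneous $u$ and $v$.

\begin{ddd}
We let $J\subset\R\langle\!\langle x,y\rangle\!\rangle$ be the Hilbert space of series $u=\sum_{n\ge1}u_{n}$, with $u_{n}$ homogeneous of degree $n$, such that
\[
\|u\|^{2}:=\sum_{n\ge1}2^{-2n^{2}}|u_{n}|^{2}<\infty\ .
\]
We let $\fg_{0}\subset J$ be the closed subspace defined by the conditions $u_{n}\in\ff_{n}(\R)$.
\end{ddd}

\begin{lem}\label{lem:estimate}
For $k\ge2$ and $u^{(1)},\dots,u^{(k)}\in J$ we have
\[
\|u^{(1)}\cdots u^{(k)}\|\le(2^{k-1}-1)^{-k}\,\|u^{(1)}\|\cdots\|u^{(k)}\|\ .
\]
\end{lem}
\begin{proof}
For $n_{1},\dots,n_{k}\ge1$ we have
\[
\Bigl(\sum_{i}n_{i}\Bigr)^{2}-\sum_{i}n_{i}^{2}=\sum_{i\neq j}n_{i}n_{j}\ge(k-1)\sum_{i}n_{i}\ .
\]
Since $|u^{(i)}_{n}|\le2^{n^{2}}\|u^{(i)}\|$, this gives
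\[
\|u^{(1)}_{n_{1}}\cdots u^{(k)}_{n_{k}}\|\le2^{-(k-1)\sum_{i}n_{i}}\prod_{i}\|u^{(i)}\|\ .
\]
The assertion follows by summation over $n_{1},\dots,n_{k}$.
\end{proof}

In particular $J$ is a Banach algebra and $\fg_{0}$ is a closed Lie subalgebra. By Lemma \ref{lem:estimate} the series $e^{u}-1$ and $\log(1+u)$ converge uniformly on bounded subsets of $J$. They define mutually inverse analytic maps $J\to J$. For $u,v\in\fg_{0}$ the element $\log(e^{u}e^{v})$ belongs to $J$ and is a Lie series, so it belongs to $\fg_{0}$. Hence
\[
G_{0}:=\exp(\fg_{0})\subset1+J
\]
is an analytic Lie group with Lie algebra $\fg_{0}$, and its exponential map is a global chart.

The estimate of Lemma \ref{lem:estimate} also holds for the Hilbert sum $\ell^{2}(\nat;J)$ with the componentwise product. The same construction therefore gives a Lie group
\[
G:=\exp(\fg)\ ,\quad\fg:=\ell^{2}(\nat;\fg_{0})\ .
\]

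\begin{theorem}\label{thm:main}
The groups $G_{0}$ and $G$ are analytic Lie groups modelled on separable Hilbert spaces, and their exponential maps are diffeomorphisms. In particular $BG_{0}$ and $BG$ are weakly contractible. Furthermore, the following assertions hold.
\begin{enumerate}
\item The group $G_{0}$ is isomorphic to a norm-closed group of invertible operators on a separable Hilbert space, each of which is a compact perturbation of the identity.
\item For every prime $p$ we have $H_{2}(BG_{0}^{\delta};\F_{p})\neq0$.
\item For every prime $p$ and every $n\ge1$ the $\F_{p}$-vector space $H_{2n}(BG^{\delta};\F_{p})$ has dimension $2^{\aleph_{0}}$.
\end{enumerate}
\end{theorem}
\begin{proof}
It remains to prove the three numbered assertions.

We let $u\in J$ act on the Hilbert space $\R1\oplus J$ by the left multiplication $L_{u}$. Lemma \ref{lem:estimate} gives $\|u\|\le\|L_{u}\|\le\sqrt2\,\|u\|$. Since $G_{0}$ is closed in $1+J$, this action embeds it as a norm-closed group of operators. If $u$ is homogeneous of degree $m\ge1$, then $L_{u}$ maps the finite-dimensional component of degree $n$ to that of degree $m+n$ with norm $2^{-2mn}\|u\|$. So $L_{u}$ is compact for homogeneous $u$, and by continuity for all $u\in J$. This shows the first assertion.

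The truncations $\fg_{0}\to\fn_{c}(\R)$ are continuous surjective homomorphisms. Hence the second assertion follows from Theorem \ref{thm:general}. More precisely, its proof shows that for every $j\in\nat$ the cycle $z_{X,Y}$ with $X=2^{-j}x$ and $Y=2^{-j}y$ has a non-zero class
\[
\zeta_{j}\in H_{2}(BG_{0}^{\delta};\F_{p})\ .
\]
No smallness condition is needed here, because the exponential map is bijective.

For a subset $S\subseteq\nat$ let $X_{S},Y_{S}\in\fg$ have the components $2^{-j}x$ and $2^{-j}y$ for $j\in S$, and zero for $j\notin S$. The $j$-th projection $G\to G_{0}$ maps the class of $z_{X_{S},Y_{S}}$ to $\zeta_{j}$ if $j\in S$, and to zero otherwise. The characteristic functions of subsets span $\F_{p}^{\nat}$. Therefore the image of
\[
H_{2}(BG^{\delta};\F_{p})\to\prod_{j\in\nat}H_{2}(BG_{0}^{\delta};\F_{p})
\]
contains the subspace $\prod_{j}\F_{p}\zeta_{j}$, which has dimension $2^{\aleph_{0}}$.

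Finally, we have $G\cong G\times G_{0}^{n-1}$. By the K\"unneth formula $H_{2n}(BG^{\delta};\F_{p})$ contains
\[
H_{2}(BG^{\delta};\F_{p})\otimes H_{2}(BG_{0}^{\delta};\F_{p})^{\otimes(n-1)}\ .
\]
Its dimension is thus at least $2^{\aleph_{0}}$. It cannot be larger, since $G$ has cardinality $2^{\aleph_{0}}$.
\end{proof}

\end{document}
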